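\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gev}{\mathfrak g_{\bar0}}
\newcommand{\god}{\mathfrak g_{\bar1}}
\newcommand{\pn}{\mathfrak p(n)}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\kos}{/\!\!/}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Tor}{Tor}
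\DeclareMathOperator{\alt}{alt}

\title{Complexity of modules for the periplectic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the rate of growth of the minimal projective resolution of every finite dimensional integrable module over the periplectic Lie superalgebra $\pn$. It equals the dimension of the Duflo--Serganova associated variety. Hence the complexity formula of Boe, Kujawa and Nakano, which contains an additional cohomological term, fails for $n\geq2$, already for the trivial module. We show that their formula is an upper bound for every supergroup with connected reductive even part. We also determine the $z$-complexity of all $\pn$-modules and give closed formulas for thin Kac modules. The proof uses Nehme's cap diagram calculus to hold part of a weight fixed along a resolution.
\end{abstract}
\maketitle

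\section*{Introduction}
Let $G$ be a complex algebraic supergroup whose even part $G_0$ is connected and reductive, and let $\g=\gev\oplus\god$ be its Lie superalgebra. A finite dimensional $G$-module $M$ has a minimal projective resolution $P_\bullet$, which is infinite unless $M$ is projective. The \emph{complexity} $c(M)$ is the least integer $c\geq0$ with $\dim P_d=O(d^{c-1})$. The \emph{$z$-complexity} $z(M)$ is defined in the same way from the number of indecomposable summands of $P_d$.

For a finite group, the complexity of a module is the dimension of its cohomological support variety. For supergroups this variety $\V_M$, introduced in \cite{BKN10}, is too small. A second invariant is the \emph{associated variety} of \cite{DS},
\[
\X_M=\{x\in\god\mid [x,x]=0,\ \ker x|_M\neq xM\}.
\]
Boe, Kujawa and Nakano \cite{BKN12} discovered that the simple modules and the Kac modules for $\mathfrak{gl}(m|n)$ satisfy
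\begin{equation}\label{bkn}\tag{BKN}
c(M)=\dim\X_M+\dim\V_M .
\end{equation}
El Turkey \cite{ET1,ET2} established the same formula for the simple modules over $\mathfrak{osp}(2|2n)$, $\mathfrak{osp}(k|2)$ and the exceptional Lie superalgebras. In these works both sides are computed separately and then compared.

We are concerned with the periplectic Lie superalgebra
\[
\pn=\left\{\begin{pmatrix}A&B\\C&-A^t\end{pmatrix}\ \middle|\ B=B^t,\ C=-C^t\right\}.
\]
Boe and Kujawa \cite{BK} computed the complexity and $z$-complexity of its thick Kac modules and confirmed \eqref{bkn} for them. To our knowledge nothing further was known, in particular for simple modules. The computation for $\mathfrak{gl}(m|n)$ obtains extensions between simple modules from Kazhdan--Lusztig theory. This route is not available for $\pn$, whose module category has no Koszul grading for $n\geq2$ by \cite{N}.

\smallskip
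\noindent\underline{Question:} What is the complexity of a $\pn$-module, and does \eqref{bkn} hold for the simple ones?
\smallskip

We first bound the complexity for arbitrary $G$.

\begin{thmintro}\label{A}
Every nonzero finite dimensional $G$-module $M$ satisfies
\[
\dim\X_M\leq c(M)\leq\dim\X_M+\dim\V_M .
\]
\end{thmintro}

The simple $\mathfrak{gl}(m|n)$-modules attain the upper bound. We will see that every $\pn$-module attains the lower one.

A weight of $\pn$ is a configuration of $n$ dots on the integer line. The proof of Theorem~\ref{A} shows that $\X_M$ limits how many dots can escape to $+\infty$ and to $-\infty$ along the resolution of $M$. It remains to bound multiplicities. Resolving $M$ by thick Kac modules, and these by projectives, gives an estimate which is in general too large, because it ignores cancellations.

We find these cancellations with the idea behind Nehme's Khovanov algebra \cite{N}. Indecomposable projectives are cap diagrams, and translation functors act on them by gluing on Temperley--Lieb diagrams. A cap diagram glued to its shifted mirror image has only propagating lines. In \cite{N} such pictures are the idempotents of the algebra. For us they give exact functors which fix a given module and impose prescribed caps on all terms of its resolution. We cut the resolution of $M$ into $n+1$ pieces, according to the number of dots far to the right, and apply these functors to each piece.

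To state the result, write $x\in\god$ as a pair $(B,C)$. Then $[x,x]=0$ means $BC=0$. The $GL(n)$-orbits of such pairs are the sets $\OO_{r,k}$ on which $B$ has rank $r$ and $C$ has rank $2k$, where $r+2k\leq n$.

\begin{thmintro}[Main theorem]\label{B}
For every nonzero finite dimensional integrable $\pn$-module $M$ we have
\begin{align*}
c(M)&=\dim\X_M=\max\left\{\tbinom n2-\tbinom{n-r-2k}2+r\ \middle|\ \OO_{r,k}\subseteq\X_M\right\},\\
z(M)&=\max\{r+k\mid\OO_{r,k}\subseteq\X_M\}.
\end{align*}
\end{thmintro}

\subsection*{Applications and consequences}
\begin{itemize}
\item Formula \eqref{bkn} holds for a $\pn$-module exactly when $\V_M$ is a point. It fails for the trivial module for every $n\geq2$.
\item Every module of nonzero superdimension has $c(M)=\binom{n+1}2$ and $z(M)=n$.
\item For thin Kac modules, and hence for all typical simple modules, both invariants are given by the number of parity changes in the highest weight, see Theorem~\ref{thin}.
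\end{itemize}
For a general module, Theorem~\ref{B} reduces both invariants to computing the rank on $M$ of one element from each orbit. We do not give a closed description of $\X_M$ for all atypical simple modules.

\section{Cap diagrams and translation functors}
All modules are finite dimensional and integrable. We identify a module with its parity shift, so $\Hom$ and $\Ext$ include odd morphisms. We write $f\lesssim g$ if $f(d)=O(g(d))$ for $d\to\infty$. In this section $\g=\pn=\g_{-1}\oplus\g_0\oplus\g_1$, where the summands are given by the blocks $C$, $A$ and $B$.

\subsection{Kac modules}
A \emph{weight} is a set $\lambda=\{\lambda_1>\dots>\lambda_n\}$ of integers, called its \emph{dots}. Let $V(\lambda)$ be the irreducible $GL(n)$-module of highest weight $(\lambda_i-n+i)_i$. The thick and thin Kac modules are
\[
\Delta(\lambda)=\Ind_{\g_0\oplus\g_{-1}}^{\g}V(\lambda),\qquad
\nabla(\lambda)=\Coind_{\g_0\oplus\g_1}^{\g}V(\lambda).
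\]
Let $L(\lambda)$ be the simple head of $\Delta(\lambda)$ and $P(\lambda)$ its projective cover. We write $\mu\leq\lambda$ if $\mu_i\leq\lambda_i$ for all $i$, which is opposite to the order in \cite{BDE}. We use the following facts from \cite[Section 3]{BDE}.
\begin{itemize}
\item The composition factors of $\Delta(\nu)$ are $L(\nu)$, once, and certain $L(\lambda)$ with $\lambda>\nu$.
\item The kernel of $P(\lambda)\to\Delta(\lambda)$ has a $\Delta$-flag with factors $\Delta(\nu)$, $\nu<\lambda$.
\item If no two dots of $\lambda$ are adjacent, then $\lambda$ is called \emph{typical}. In this case $P(\lambda)=\Delta(\lambda)$ and $L(\lambda)=\nabla(\lambda)$.
\end{itemize}
Since $\Delta(\nu)$ is free over $\Lambda\g_1$, the space $\Ext^d(\Delta(\nu),\nabla(\lambda))$ is $\C$ for $d=0$, $\nu=\lambda$, and zero otherwise. Since $P(\lambda)$ is a summand of $\Ind_{\g_0}^\g V(\lambda)$, we have $\dim P(\lambda)\leq2^{n^2}\dim V(\lambda)$, and every constituent $V(\kappa)$ of $P(\lambda)$ satisfies $|\kappa_i-\lambda_i|\leq2n$.

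\subsection{Translation functors}
The \emph{cap diagram} of $\lambda$ is drawn as follows. Going from left to right, join each dot by a cap to the nearest position on its left which is neither a dot nor already used. Put a vertical ray at every remaining position. These are the cap diagrams of \cite{N}, up to a shift of the number line.

Let $e_p$ be the Temperley--Lieb diagram which joins the positions $p-1$ and $p$ on both of its sides. We write $\vartheta_p$ for the translation functor $\Theta_{p+1}$ of \cite{BDE}. It is exact and preserves projectives.

\begin{prop}[{\cite[Sections 5.2 and 7.2]{BDE}, \cite[Section 6.1]{N}}]\label{rules}
\leavevmode
\begin{enumerate}
\item The module $\vartheta_p\Delta(\nu)$ has a $\Delta$-flag with one factor for each weight obtained from $\nu$ by moving a dot from $p-1$ or $p+1$ to $p$. It is zero if $p$ is a dot of $\nu$.
\item Glue $e_p$ under the cap diagram of $\lambda$. If this creates a circle or joins two rays, then $\vartheta_pP(\lambda)=0$. Otherwise the result is the cap diagram of a weight $\lambda'$, and $\vartheta_pP(\lambda)\cong P(\lambda')$.
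\end{enumerate}
\end{prop}

Every Temperley--Lieb diagram $f$ on a finite interval is a product of the $e_p$ in which no circle arises. Choose such a product and let $\vartheta_f$ be the corresponding composite functor. Then part (2) also holds for $f$ and $\vartheta_f$.

\subsection{Truncations}
Let $U$ be an upward closed set of weights. By the facts above, $\Hom$ and $\Ext^1$ from $\Delta(\nu)$ to $\Delta(\kappa)$ vanish if $\nu\notin U$ and $\kappa\in U$. So a module $Y$ with a $\Delta$-flag lies in a unique exact sequence
\begin{equation}\label{trunc}
0\to Y^U\to Y\to Y_U\to0,
\end{equation}
where $Y_U$ has a flag with weights in $U$ and $Y^U$ has a flag with weights outside $U$. This sequence is functorial in $Y$.

By a \emph{complex} $Q$ we mean a complex of modules with $\Delta$-flags in homological degrees $d\geq0$. An example is the minimal projective resolution of a module. Put
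\[
t_d(Q,\mu)=\dim\Ext^d(Q,L(\mu)),\qquad m_d(Q,\nu)=\dim\Ext^d(Q,\nabla(\nu)).
\]
Then $t_d(Q,\mu)$ is the multiplicity of $P(\mu)$ in degree $d$ of the minimal projective resolution of $Q$. The numbers $m_d(Q,\nu)$ are computed by the complex $\Hom(Q,\nabla(\nu))$. Hence $m_d(Q_U,\nu)$ equals $m_d(Q,\nu)$ for $\nu\in U$ and vanishes otherwise, and the opposite holds for $Q^U$. We write $t$ and $m$ for the sums over $d$.

\begin{lem}\label{crude}
\leavevmode
\begin{enumerate}
\item We have $t_d(Q,\mu)\leq\sum_{\nu\geq\mu}\sum_{i+j=d}m_i(Q,\nu)\,t_j(\Delta(\nu),\mu)$.
\item For a module $M$ we have $m(M,\nu)\leq\dim M$. There is a constant $K$ such that $m_i(M,\nu)\neq0$ implies $\nu_n\geq-K$ and $|\sum_j\nu_j-2i|\leq K$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) we may discard the terms of $Q$ of degree greater than $d+1$, so that only finitely many weights occur. Repeated use of \eqref{trunc} filters $Q$ by complexes of the form $\Delta(\nu)\otimes E_\nu$, with $E_\nu$ a complex of vector spaces and $\dim H_i(E_\nu)=m_i(Q,\nu)$. Moreover $\Delta(\nu)$ has a resolution by projectives $P(\mu)$ with $\mu\leq\nu$. The long exact sequences give the claim.

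For (2), $m_i(M,\nu)$ is the multiplicity of $V(\nu)$ in $H_i(\g_1,M)$, which is a subquotient of $S^i\g_1\otimes M$. The module $S\g_1=S(S^2\C^n)$ is multiplicity free and polynomial. In the tensor product of an irreducible module with $M$, each multiplicity is at most that of the difference of the highest weights as a weight of $M$. All assertions follow.
\end{proof}

\section{Associated varieties and cohomology}
Until Section~\ref{orbits}, $G$ is any supergroup with connected reductive even part, and $M\neq0$. Let $S=\C[\god]$, with linear forms in degree one. For a module $W$, let $x$ be the tautological operator on $S\otimes W$, whose value at a point of $\god$ is the action of that point. By \cite{BKN10},
\[
\Ext^*(M,L)=H^*(E_L),\qquad E_L=\big((S\otimes M^*\otimes L)^{G_0},\,x\big).
\]
The variety $\V_M$ is the support of $\Ext^*(M,M)$ over $S^{G_0}$. The variety $\X_M=\X_{M^*}$ is a closed $G_0$-stable cone \cite{DS}.

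\subsection{The lower bound}
For each simple module $L$ choose an irreducible $G_0$-submodule $V_L$. Then $P(L)$ is a summand of $\Ind_{G_0}^GV_L$.

\begin{lem}\label{lower}
Let $Z\subseteq\X_M$ be a closed irreducible $G_0$-stable cone, and put $\mathcal H=H^*(\C[Z]\otimes M^*,x)$. This is a finitely generated graded $\C[Z]$-module of positive rank. There are an integer $N$ and a finite dimensional $G_0$-module $Y$ such that $\mathcal H^d$ is a $G_0$-subquotient of $\bigoplus Y\otimes V_L^*$. Here the sum runs over the indecomposable summands $P(L)$ of $P_{d-N}\oplus\dots\oplus P_d$.
\end{lem}
\begin{proof}
We have $x^2=0$ on $Z$. The rank of $\mathcal H$ is the dimension of the homology of a general point of $Z$ on $M^*$, which is nonzero.

The dual of $\Ind_{G_0}^GV$ is $\Lambda\god^*\otimes V^*$. On it, $x$ acts by contraction plus terms which raise the exterior degree. Filter $\C[Z]\otimes\Lambda\god^*\otimes V^*$ by the sum of the polynomial and the exterior degree. The associated graded complex is a Koszul complex, with homology $Y\otimes V^*$ for $Y=\Tor^S(\C[Z],\C)$. The space $Y$ is finite dimensional, so it lies in polynomial degrees at most some $N$. Now use the spectral sequence
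\[
H^i(\C[Z]\otimes P_j^*,x)\Longrightarrow\mathcal H^{i+j}.\qedhere
\]
\end{proof}

\subsection{The upper bound}
Let $A=\C[\gev]^{G_0}=\C[\zeta_1,\dots,\zeta_l]$, with homogeneous generators. It maps to $S^{G_0}$ by pullback along $x\mapsto[x,x]$, and we give it the doubled grading. For a complex $E$ of modules and a homogeneous scalar $\eta$, let $E\kos\eta$ be the cone of multiplication by $\eta$. For a sequence of scalars we iterate this. The use of such cones to cut down supports is standard, see \cite{BIK}. The map $H^*(E)\to H^*(E\kos\eta)$ has kernel $\eta H^*(E)$.

\begin{prop}\label{support}
There is a finitely generated graded $G_0$-equivariant $S$-module $\F$, supported on $\X_M$, such that for all modules $L$ and all $d$
\[
\dim H^d(E_L\kos\zeta)\leq\dim(\F_d\otimes L)^{G_0}.
\]
In particular, $\Ext^*(M,L)\neq0$ implies $(\F\otimes L)^{G_0}\neq0$.
\end{prop}
\begin{proof}
Put $W=M^*\otimes L$. Let $D=(\Lambda\gev^*\otimes S\otimes W)^{G_0}$ be the invariant part of the Chevalley--Eilenberg complex of $\g$ with coefficients in $W$. Its differential is $d_0+d_1+d_2$. Here $d_0$ is the differential of $\gev$ with coefficients in $S\otimes W$, $d_1$ is $x$ up to sign, and $d_2$ is the Koszul differential of the quadrics which are the components of $[x,x]$.

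\underline{Step 1:} $D$ is quasi-isomorphic to $E_L\kos\zeta$.

By the transgression theorem \cite[Chapter VI]{GHV}, the Weil algebra of $\gev$ contains invariant elements $\tau_i$ with $d\tau_i=\zeta_i$, whose images in $\Lambda\gev^*$ freely generate the exterior algebra $H^*(\gev)$. The Weil algebra maps to the cochain algebra of $\g$. This map is the identity on $\gev^*$ and sends the curvature to a nonzero multiple of $[x,x]$. After rescaling, multiplication by products of the $\tau_i$ defines a chain map $E_L\kos\zeta\to D$. Filter both sides by the degree in $S$. On the first pages we get the isomorphism
$H^*(\gev)\otimes(S\otimes W)^{G_0}\to H^*(\gev,S\otimes W)$.

\underline{Step 2:} Reduction to the cone $[x,x]=0$.

Let $R$ be the quotient of $S$ by the components of $[x,x]$. Their Koszul homology $\N$ is a finitely generated graded equivariant $R$-module. Filter $D$ by twice the exterior degree plus the degree in $S$. Then $d_2$, $d_1$ and $d_0$ raise the filtration degree by $0$, $1$ and $2$. Hence $H^d(D)$ is a subquotient of $H^d(\N\otimes W,x)^{G_0}$.

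\underline{Step 3:} Reduction to $\X_M$.

Let $J\subseteq R$ consist of all $f$ with $f\cdot\mathrm{id}=xh+hx$ for some odd $h\in R\otimes\End(M^*)$. This is a homogeneous $G_0$-stable ideal. Suppose $[y,y]=0$ and $y\notin\X_M$. Then $yh_0+h_0y=\mathrm{id}$ for some odd $h_0\in\End(M^*)$. The operator $u=xh_0+h_0x$ commutes with $x$, and so does its adjugate $u'$. The homotopy $h_0u'$ shows that $\det u\in J$, and $\det u$ does not vanish at $y$. So the zero set of $J$ lies in $\X_M$.

Let $\mathbf f$ be a homogeneous basis of a finite dimensional $G_0$-stable space of generators of $J$. The homotopies are $R$-linear and act only on the factor $M^*$. So every element of $\mathbf f$ is null-homotopic on $\N\otimes W$ and on its iterated cones. Therefore the equivariant map
\[
H^*(\N\otimes W,x)\to H^*\big((\N\otimes W,x)\kos\mathbf f\big)
\]
is injective. Taking the homology of the Koszul differential first, we see that the target is a subquotient of $H^*(\N\kos\mathbf f)\otimes W$. The module $\F=H^*(\N\kos\mathbf f)\otimes M^*$ is killed by $J$ and does not depend on $L$. This proves the inequality. All complexes used are finite dimensional in each degree, so the spectral sequences converge.

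Finally, the lowest nonzero cohomology group of $E_L$ injects into $H^*(E_L\kos\zeta)$, because the $\zeta_i$ have degree at least two. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Lemma~\ref{lower} to a component $Z$ of $\X_M$ of maximal dimension. Since $\dim V_L\leq\dim P(L)$, the growth of the Hilbert function of $\mathcal H$ gives $c(M)\geq\dim\X_M$.

For a family $(E'_L)$ of complexes indexed by the simple modules, put
\[
|E'|_d=\sum_L\dim P(L)\,\dim H^d(E'_L).
\]
Then $\dim P_d\leq|E|_d$. We have $(\F_d\otimes L)^{G_0}=\Hom(\Ind_{G_0}^G\F_d^*,L)$, and the induced module is projective. So Proposition~\ref{support} gives
\[
|E\kos\zeta|_d\leq2\dim\Ind_{G_0}^G\F_d^*\lesssim d^{\dim\X_M-1},
\]
where the factor $2$ allows for simple modules with an odd endomorphism.

Let $I\subseteq A$ be the annihilator of $\Ext^*(M,M)$. It kills every $H^*(E_L)$, and $v=\dim A/I$ is at most $\dim\V_M$. Choose homogeneous elements $\eta_1,\dots,\eta_v$ of positive degree such that $A/(I,\eta)$ is finite dimensional. Passing to a cone at most doubles the order of nilpotence of a scalar on cohomology. So the $\zeta_i$ act nilpotently on $H^*(E_L\kos\eta)$, with an order bounded independently of $L$. Hence there are exponents $N_i$, independent of $L$, such that this cohomology injects into that of
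$E_L\kos(\eta,\zeta_1^{N_1},\dots,\zeta_l^{N_l})$.
The latter complex is an iterated cone of finitely many shifts of $E_L\kos\zeta$, again independently of $L$. Thus $|E\kos\eta|_d\lesssim d^{\dim\X_M-1}$.

The long exact sequence gives $|E'|_d\leq|E'|_{d-\deg\eta_i}+|E'\kos\eta_i|_d$. Removing the $\eta_i$ one at a time therefore raises the exponent by at most $v$ in total.
\end{proof}

\subsection{The periplectic case}\label{orbits}
From now on $\g=\pn$. A point of $\OO_{r,k}$ is a symmetric matrix of rank $r$ together with an element of rank $2k$ in the exterior square of its kernel. Therefore
\begin{equation}\label{dimorbit}
\dim\OO_{r,k}=\tbinom{n+1}2-\tbinom{n-r+1}2+\tbinom{n-r}2-\tbinom{n-r-2k}2=\tbinom n2-\tbinom{n-r-2k}2+r.
\end{equation}

\begin{defi}
For $T\geq0$, let $a_T(\mu)$ be the number of dots of $\mu$ greater than $T$, and let $u_T(\mu)$ be the number of dots outside $[-T,T]$. For $0\leq a\leq n$ put
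\[
\varphi(a)=\max\{r+2k\mid\OO_{r,k}\subseteq\X_M,\ r\geq a\},
\]
with $\max\emptyset=-\infty$. The function $\varphi$ is weakly decreasing.
\end{defi}

\begin{cor}\label{shape}
For all sufficiently large $T$, the condition $t(M,\mu)\neq0$ implies $u_T(\mu)\leq\varphi(a_T(\mu))$.
\end{cor}
\begin{proof}
The module $\F$ has a finite equivariant filtration in which each subquotient is a quotient of some $\C[\overline{\OO}_{r,k}]\otimes Y$, with $\OO_{r,k}\subseteq\X_M$ and $Y$ finite dimensional. The ring $\C[\overline\OO_{r,k}]$ is a quotient of the tensor product of the coordinate rings of the symmetric matrices of rank at most $r$ and the skew-symmetric matrices of rank at most $2k$. The graded dual of the first ring is a sum of Schur modules with at most $r$ rows. The graded dual of the second is a sum of duals of Schur modules with at most $2k$ rows, see \cite[Chapter 6]{W}.

So every highest weight in the graded dual of $\C[\overline\OO_{r,k}]$ has at most $r$ positive and at most $2k$ negative entries. Tensoring with $Y$ changes highest weights by a bounded amount. If $t(M,\mu)\neq0$, then $L(\mu)$ shares a constituent with the graded dual of $\F$, by Proposition~\ref{support}. For large $T$ this gives $a_T(\mu)\leq r$ and $u_T(\mu)\leq r+2k$ for one of the orbits in $\X_M$.
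\end{proof}

\section{Moving and freezing dots}
\subsection{Resolutions of thick Kac modules}
Along the resolution of a thick Kac module, pairs of adjacent dots travel to the left. Boe and Kujawa \cite{BK} describe such resolutions by a recursion with translation functors. We need the following uniform estimate, which we prove by a variant of their recursion.

\begin{defi}
Let $x_1<\dots<x_n$ be the dots of $\nu$. A \emph{plan} for $\nu$ is a sequence $q=(q_1,\dots,q_n)$ of nonnegative integers with the following property. The indices $i$ with $q_i>0$ split into pairs $\{i,i+1\}$ such that $x_{i+1}=x_i+1$ and $q_i=q_{i+1}$. We call these the \emph{travelling pairs} and all other dots \emph{single}. The \emph{length} of $q$ is $\frac12\sum_iq_i$.
\end{defi}

\begin{prop}\label{plans}
The indecomposable summands in degree $d$ of the minimal projective resolution of $\Delta(\nu)$ can be labelled by pairwise distinct plans of length $d$, such that the following holds. If $P(\mu)$ has the label $q$, then the dots of $\mu$ can be numbered $y_1,\dots,y_n$ so that $|y_i-(x_i-q_i)|\leq2n$ for all $i$.
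\end{prop}

The proof is given in Appendix~\ref{app}.

\begin{ex}
For $n=2$ and $\nu=\{p,p+1\}$ there is one plan of each length $d$. The term of degree $d$ is $P(\{p-d,p-d+1\})$.
\end{ex}

\subsection{Resolutions of truncated projectives}
The next result is the source of the cancellations.

\begin{prop}\label{freeze}
Let $T\geq0$ and $T'=T+2n+2$. Let $U$ be the set of weights with at least $r$ dots greater than $T'$. Suppose that $\mu$ has no dot in $(T,T']$. If $t(P(\mu)_U,\kappa)\neq0$, then every dot of $\mu$ which is at most $T$ is also a dot of $\kappa$.
\end{prop}
\begin{proof}
Let $\Gamma$ be the set of caps of $\mu$ whose dots are at most $T$. We may assume that it is not empty. A cap covers at most $2n$ positions. So all other caps of $\mu$ lie to the right of $T+1$, and $T+1$ carries a ray.

Let $f$ be the following Temperley--Lieb diagram on the interval from the leftmost endpoint of $\Gamma$ to $T+1$. On the side which is glued to a cap diagram, it has the arcs of $\Gamma$ shifted one step to the right. On the free side it has the arcs of $\Gamma$. The remaining points are joined in order.

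Glue $f$ to $\mu$. An innermost cap $(s-1,s)$ of $\Gamma$ and its shift $(s,s+1)$ form a zigzag. Straightening it leaves a picture of the same kind with one cap less. By induction, no circle arises and no two rays are joined. Hence $\vartheta_fP(\mu)\cong P(\mu)$ by Proposition~\ref{rules}(2). For any weight $\lambda$, the same rule shows that $\vartheta_fP(\lambda)$ is zero or the projective module of a cap diagram containing $\Gamma$.

The functor $\vartheta_f$ is a composite of functors $\vartheta_p$ with $p\leq T+1$. By Proposition~\ref{rules}(1), these do not change the number of dots greater than $T'$ in the factors of a $\Delta$-flag. The uniqueness of \eqref{trunc} gives
\[
\vartheta_f\big(P(\mu)_U\big)\cong\big(\vartheta_fP(\mu)\big)_U\cong P(\mu)_U .
\]
So applying $\vartheta_f$ to a projective resolution of $P(\mu)_U$ gives another projective resolution of this module. All its summands contain the caps of $\Gamma$, and the minimal resolution is a summand of it.
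\end{proof}

\section{Proof of the main theorem}
Fix a module $M\neq0$. For a complex $Q$ put
\[
c_d(Q)=\sum_\mu t_d(Q,\mu)\dim P(\mu),\qquad z_d(Q)=\sum_\mu t_d(Q,\mu).
\]

\subsection{Counting summands}
\begin{lem}\label{count}
Let $Q$ be a complex with $m_i(Q,\nu)\leq m_i(M,\nu)$ for all $i$ and $\nu$. Suppose that for some $T$ and some $0\leq r,s\leq n$
\[
m(Q,\nu)\neq0\ \Rightarrow\ a_T(\nu)\leq r,\qquad
t(Q,\mu)\neq0\ \Rightarrow\ u_T(\mu)\leq s.
\]
Then $c_d(Q)\lesssim d^{\binom n2-\binom{n-s}2+r-1}$ and $z_d(Q)\lesssim d^{\frac{r+s}2-1}$.
\end{lem}
\begin{proof}
We may enlarge $T$ so that $T\geq K$, with $K$ as in Lemma~\ref{crude}(2). By that lemma and Proposition~\ref{plans}, it suffices to count pairs $(\nu,q)$ with the following properties.
\begin{itemize}
\item The weight $\nu$ satisfies $a_T(\nu)\leq r$ and has no dot below $-T$.
\item The plan $q$ labels a summand $P(\mu)$ with $u_T(\mu)\leq s$.
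\item We have $d=\frac12\sum_ix_i+\frac12\sum_iq_i+O(1)$.
\end{itemize}
Each such pair contributes at most $\dim M$ copies of $P(\mu)$.

Call a position \emph{outer} if its absolute value exceeds $T+2n$. A travelling pair has \emph{outer origin} if both positions $x_i$ are outer. It has \emph{outer destination} if both positions $x_i-q_i$ are outer. Let $\alpha$ be the number of outer single dots, $\beta$ the number of pairs with outer origin, and $\gamma$ the number of pairs with outer destination. Then
\[
\alpha+2\beta\leq r,\qquad\alpha+2\gamma\leq s.
\]
There are only finitely many ways to distribute these roles among the indices, so we fix one.

Up to finitely many choices, $(\nu,q)$ is determined by $\alpha+\beta+\gamma$ nonnegative parameters. These are the positions of the outer single dots, the outer origins, and the distances $q_i$ travelled to the outer destinations. Up to a bounded error, $d$ is a linear combination of the parameters with positive coefficients. So the number of pairs $(\nu,q)$ for a given $d$ is $O(d^{\alpha+\beta+\gamma-1})$, and all dots of $\mu$ are $O(d)$. Since $\alpha+\beta+\gamma\leq\frac{r+s}2$, the bound on $z_d$ follows.

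By Weyl's formula, $\dim V(\mu)$ is a constant times $\prod_{i<j}|y_i-y_j|$. Here $n-\alpha-2\gamma$ of the dots lie in a bounded interval, and $\gamma$ further differences are bounded. Hence
\[
\dim P(\mu)\lesssim d^{\binom n2-\binom{n-\alpha-2\gamma}2-\gamma}.
\]
The total exponent is $\binom n2-\binom{n-\alpha-2\gamma}2+\alpha+\beta-1$, which is at most the one claimed.
\end{proof}

\subsection{Main theorem}
\begin{proof}[Proof of Theorem~\ref{B}]
Put $c=\dim\X_M$ and $z=\max\{r+k\mid\OO_{r,k}\subseteq\X_M\}$. The expression for $c$ in the theorem follows from \eqref{dimorbit}.

\underline{Lower bounds.} We have $c(M)\geq c$ by Theorem~\ref{A}. Let $\OO_{r,k}\subseteq\X_M$, and take $Z=\overline\OO_{r,k}$ in Lemma~\ref{lower}. Consider the first $r$ upper left principal minors of $B$ and the first $k$ lower right principal Pfaffians of $C$. They are nonzero on $Z$. They are semi-invariants of the lower triangular Borel subgroup, with linearly independent weights. Multiply a homogeneous highest weight vector of $\mathcal H$ modulo torsion by monomials in these functions. This shows that the number of irreducible constituents of $\mathcal H$ in degrees at most $d$ grows at least like $d^{r+k}$. The length of $Y\otimes V_L^*$ is at most $\dim Y$, so Lemma~\ref{lower} gives $z(M)\geq r+k$.

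\underline{Upper bounds.} We prove the following claim by induction on $r\geq-1$.

\emph{Let $Q$ be a complex such that, for some $T$,}
\begin{enumerate}
\item[(i)] $m_i(Q,\nu)\leq m_i(M,\nu)$ \emph{for all $i$ and $\nu$,}
\item[(ii)] $m(Q,\nu)\neq0$ \emph{implies} $a_T(\nu)\leq r$,
\item[(iii)] $t(Q,\mu)\neq0$ \emph{implies} $u_T(\mu)\leq\varphi(a_T(\mu))$.
\end{enumerate}
\emph{Then $c_d(Q)\lesssim d^{c-1}$ and $z_d(Q)\lesssim d^{z-1}$.}

By Corollary~\ref{shape}, the claim for $r=n$ applies to the minimal resolution of $M$ and gives the theorem. Note that (ii) and (iii) remain true when $T$ is increased.

For $r=-1$, Lemma~\ref{crude}(1) shows that all $t_d(Q,\mu)$ vanish. Let $r\geq0$, and replace $Q$ by its minimal projective resolution. By (ii) and Lemma~\ref{crude}(1), every summand $P(\mu)$ of $Q$ satisfies $a_T(\mu)\leq r$. Take $T'$ and $U$ as in Proposition~\ref{freeze}, and consider
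\begin{equation}\label{split}
0\to Q^U\to Q\to Q_U\to0 .
\end{equation}

We first treat $Q_U$. A summand $P(\mu)$ has $P(\mu)_U=0$ unless $\mu\in U$. In that case $\mu$ has exactly $r$ dots greater than $T$, and all of them are greater than $T'$. By (iii), it has at least $n-\varphi(r)$ dots in $[-T,T]$. In particular $Q_U=0$ if $\varphi(r)=-\infty$. If $t(Q_U,\kappa)\neq0$, then $t(P(\mu)_U,\kappa)\neq0$ for one of these $\mu$. Proposition~\ref{freeze} gives
\begin{equation}\label{kept}
a_T(\kappa)\leq r,\qquad u_T(\kappa)\leq\varphi(r)\leq\varphi(a_T(\kappa)).
\end{equation}
If $Q_U\neq0$, we may therefore apply Lemma~\ref{count} to $Q_U$ with $s=\varphi(r)$. There is an orbit $\OO_{r',k'}\subseteq\X_M$ with $r'\geq r$ and $r'+2k'=s$. By \eqref{dimorbit},
\[
\tbinom n2-\tbinom{n-s}2+r\leq\dim\OO_{r',k'}\leq c,\qquad\tfrac{r+s}2\leq r'+k'\leq z.
\]
So the asserted bounds hold for $Q_U$.

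The complex $Q^U$ satisfies (i). It satisfies (ii) with $r-1$ and $T'$ in place of $r$ and $T$. By \eqref{kept}, condition (iii) holds for $Q_U$, so it holds for $Q^U$ by the long exact sequence of \eqref{split}. By induction the asserted bounds hold for $Q^U$. Since $t_d(Q,\mu)\leq t_d(Q^U,\mu)+t_d(Q_U,\mu)$, they hold for $Q$.
\end{proof}

\section{Applications and consequences}
\subsection{Failure of the formula}
\begin{cor}
A nonzero $\pn$-module satisfies \eqref{bkn} if and only if $\dim\V_M=0$. If $M$ has nonzero superdimension, then $c(M)=\binom{n+1}2$ and $z(M)=n$, and \eqref{bkn} fails for $n\geq2$.
\end{cor}
\begin{proof}
The first statement is Theorem~\ref{B}. Taking the homology of an odd operator preserves the superdimension. So if the superdimension is nonzero, then $\X_M$ contains every $\OO_{r,k}$, and both maxima are attained at $(r,k)=(n,0)$. Moreover $\C$ is then a summand of $M^*\otimes M$, so $\V_M=\operatorname{Spec}S^{G_0}$. For $n\geq2$ this has positive dimension, since $\operatorname{tr}((BC)^2)$ is a nonconstant invariant.
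\end{proof}

The simple modules of nonzero superdimension are classified in terms of cap diagrams in \cite{ES}.

\subsection{Thin Kac modules}
For a weight $\nu$ put
\[
\alt(\nu)=1+\#\{i\mid\nu_i-\nu_{i+1}\text{ is odd}\}.
\]
This is the maximal length of a subsequence of $\nu$ whose terms alternate in parity.

\begin{thm}\label{thin}
The variety $\X_{\nabla(\nu)}$ is the union of the $\OO_{r,0}$ with $r\leq\alt(\nu)$. Hence
\[
c(\nabla(\nu))=\tbinom{n+1}2-\tbinom{n-\alt(\nu)+1}2,\qquad z(\nabla(\nu))=\alt(\nu).
\]
For typical $\nu$ these are the complexity and the $z$-complexity of $L(\nu)$.
\end{thm}
\begin{proof}
We have $\nabla(\nu)\cong\Ind_{\g_0\oplus\g_1}^\g V=\Lambda\g_{-1}\otimes V$, where $V$ is $V(\nu)$ twisted by a power of the determinant \cite[Section 3.1]{BDE}. Let $x=(B,C)$ with $BC=0$. If $C\neq0$, filter by the exterior degree. The leading part of $x$ is exterior multiplication by $C$, which is acyclic, so $x\notin\X_{\nabla(\nu)}$.

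Now let $C=0$ and $B=\operatorname{diag}(1^r,0^{n-r})$ with $r\geq1$. Commuting $B$ past the elements of $\g_{-1}$ shows that it acts as the Chevalley--Eilenberg differential for $H_*(\mathfrak a,V)$. Here $\mathfrak a$ is the space $\g_{-1}$ with the Lie bracket $[[B,C_1],C_2]$, and $C_1\in\mathfrak a$ acts on $V$ as $[B,C_1]\in\g_0$.

Writing the elements of $\g_{-1}$ as block matrices gives $\mathfrak a=\mathfrak{so}(r)\ltimes\mathfrak n$. The lower right block is a central subspace $\mathfrak z\subseteq\mathfrak n$ which acts trivially on $V$. The quotient $\mathfrak u=\mathfrak n/\mathfrak z$ is the nilradical of a parabolic subalgebra of $\mathfrak{gl}(n)$ with Levi factor $\mathfrak{gl}(r)\oplus\mathfrak{gl}(n-r)$. As $\mathfrak{so}(r)$ is reductive and acts semisimply, the Hochschild--Serre spectral sequence shows that $H_*(\mathfrak a,V)=0$ if and only if $H_*(\mathfrak n,V)^{\mathfrak{so}(r)}=0$. The latter space is the abutment of a $GL(n-r)$-equivariant spectral sequence starting from
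\[
H_*(\mathfrak u,V)^{\mathfrak{so}(r)}\otimes\Lambda\mathfrak z .
\]

By Kostant's theorem \cite{Ko}, $H_*(\mathfrak u,V)$ is the sum of the modules $V(I)\otimes V(\nu\setminus I)$ over the $r$-element subsets $I\subseteq\nu$, up to a fixed twist by determinants. The $GL(r)$-module $V(I)$ has an $\mathfrak{so}(r)$-invariant exactly when the entries of its highest weight have equal parity, that is, when $I$ alternates in parity. The invariant is then unique up to a scalar.

If $r>\alt(\nu)$ there is no such $I$, and the homology vanishes. If $r\leq\alt(\nu)$, the Euler characteristic is the nonzero alternating character of $\Lambda\mathfrak z$ times a nonempty signed sum of distinct irreducible characters of $GL(n-r)$. So it is nonzero. This determines $\X_{\nabla(\nu)}$, and Theorem~\ref{B} gives the formulas.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{plans}}\label{app}
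Write $P_d(\nu)$ for the term of degree $d$ in the minimal projective resolution of $\Delta(\nu)$. Call $\nu$ \emph{$(m,d)$-parked} if $x_{i+1}-x_i\geq2$ for all $i<m$ and if, in the case $0<m<n$,
\[
x_{m+1}-x_m\geq d+2(n-m)+2 .
\]
We show by downward induction on $m$ that for such $\nu$ the proposition holds in degree $d$ in the following sharper form: $q_i=0$ and $y_i=x_i$ for $i\leq m$, and all errors are at most $2(n-m)$. The case $m=0$ is the proposition. For $m=n$ the weight is typical, so $\Delta(\nu)$ is projective and the claim is clear.

Let $m<n$ and $p=x_{m+1}$. Put $w=x_m+2$ if $m>0$, and $w=p-d-2n$ if $m=0$. In both cases $p-w\geq d+2(n-m)$.

Let $\nu^0=\nu$. If $p+1$ is a dot of $\nu$, define $\nu^j$ for $1\leq j\leq d+1$ by moving the dots $p$ and $p+1$ to $p-j$ and $p-j+1$. Otherwise only $j=0$ is considered below. For $j\leq d$ let $\kappa^j$ be obtained from $\nu^j$ by moving the dot $p-j$ to $w$. Then $\kappa^j$ is $(m+1,d-j)$-parked. Put
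\[
\sigma_j=\vartheta_{p-j}\cdots\vartheta_{w+2}\vartheta_{w+1}.
\]
By Proposition~\ref{rules}(1), these functors move the dot $w$ to the right one step at a time, and a second flag factor can only appear in the last step. If $p+1$ is not a dot of $\nu$, we get $\sigma_0\Delta(\kappa^0)\cong\Delta(\nu)$. Otherwise we get exact sequences
\[
0\to\Delta(\nu^{j+1})\to\sigma_j\Delta(\kappa^j)\to\Delta(\nu^j)\to0,
\]
where the order of the factors follows from \eqref{trunc}. In either case, the long exact sequences show that $P_d(\nu)$ is a summand of $\bigoplus_{j\leq d}\sigma_jP_{d-j}(\kappa^j)$.

Let $P(\mu)$ be a summand of $P_{d-j}(\kappa^j)$, with label $q$. By induction, its first $m+1$ dots are $x_1,\dots,x_m,w$. The other dots are at least
\[
(p-j+1)-(d-j)-2(n-m-1)>w .
\]
So $\mu$ has the cap $(w-1,w)$. By Proposition~\ref{rules}(2), the functor $\vartheta_{s+1}$ moves a cap $(s-1,s)$ to $(s,s+1)$, and it moves the endpoint or ray at $s+1$ to $s-1$. Hence $\sigma_jP(\mu)$ is an indecomposable projective module. Its weight arises from $\mu$ by moving the dot $w$ to $p-j$, fixing the dots to the left of $w$, and moving each other dot by at most $2$.

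If $j=0$, then $q$ is a plan for $\nu$, and we keep it as the label. If $j>0$, then dot number $m+2$ of $\kappa^j$ has no dot immediately to its right. Since $q_{m+1}=0$, it does not belong to a travelling pair, so $q_{m+2}=0$. Replacing $q_{m+1}$ and $q_{m+2}$ by $j$ gives a plan for $\nu$ of length $d$, which we take as the label. The number $j$ can be read off from the new label, so the labels are pairwise distinct. The errors have grown by at most $2$. This completes the induction.\qed

\end{document}
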